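\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{The soundness of the linearity test near distance one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{crl}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{op}[theorem]{Open problem}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rej}{\operatorname{Rej}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\deff}{\operatorname{def}}
\newcommand{\slk}{\operatorname{sl}}

\begin{document}

\begin{abstract}
Let $\Rej(\eps)$ be the infimum of the probabilities with which the
Blum--Luby--Rubinfeld test rejects a Boolean function at distance at
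least $\eps$ from all linear functions. Bellare, Coppersmith, H\aa
stad, Kiwi and Sudan proved that $\Rej(\eps)\geq\eps$. Kaufman,
Litsyn and Xie improved this by a term of order $(1-2\eps)^{12}$.

We find the asymptotics of this function at $1/2$:
\[1-2\Rej(\eps)\sim 1-2\eps,\ \text{ as }\eps\to 1/2.\]
We also find the exact order of the second term along a sequence:
\[\Rej(\eps)=\eps+\Theta\bigl((1-2\eps)^2\bigr),\
\text{ when }1/(1-2\eps)\text{ is a power of }2.\]
For all $\eps$ we prove that $\Rej(\eps)\geq\eps+\eps(1-2\eps)^3/3$.

In the language of Kozlov's work on the first Cheeger constant of a simplex,
the problem is one about cut-minimal graphs, and asks for
graphs in which the cuts given by vertex neighborhoods are almost
perfect. Two families of Cayley graphs, one defined by a quadric and
one by Gauss sums, resemble his staircase graphs in this respect.
\end{abstract}

\maketitle

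\section{Introduction}

The linearity test of Blum, Luby and Rubinfeld, \cite{BLR}, receives a
function $f:\F_2^n\to\F_2$, picks $x$ and $y$ uniformly at random, and
rejects if $f(x)+f(y)\neq f(x+y)$. It is the basic example in property
testing and a standard component of probabilistically checkable proofs,
see, e.g., \cite{OD}. Its quality is recorded by the {\it soundness
function} $\Rej(\eps)$. This is the infimum of the rejection
probability, over all $n$ and all $f$ which differ from every linear
function on at least an $\eps$ fraction of the inputs. The problem of
determining this function was studied by Bellare, Coppersmith, H\aa
stad, Kiwi and Sudan, \cite{BCHKS}.

This paper has two aims. The main one is to find out how $\Rej(\eps)$
behaves as $\eps$ tends to $1/2$, where $f$ is only weakly correlated
with a linear function. The other is to point out a parallel
between the coboundary expansion of a simplex and this
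question.

We first review what is known. A function at distance exactly $\eps$ is
rejected with probability at least $3\eps-6\eps^2$, see \cite{BGLR}. It
was shown in \cite{BCHKS} that this is sharp for $\eps\leq 5/16$, that
$\Rej(\eps)\geq 45/128$ for $\eps\geq 1/4$, and, by Fourier analysis,
that
\begin{equation}\label{eq:basic}
\Rej(\eps)\geq\eps,\ \text{ for all }0\leq\eps\leq 1/2.
\end{equation}
The authors of \cite{BCHKS} suspected that \eqref{eq:basic} is not
sharp near $1/2$. Kaufman, Litsyn and Xie, \cite{KLX}, confirmed this
by proving
\begin{equation}\label{eq:klx}
\Rej(\eps)\geq\eps+\min\left\{1376\,\eps^3(1-2\eps)^{12},\
\tfrac14\,\eps(1-2\eps)^4\right\}.
\end{equation}
To our knowledge this is the best earlier bound near $1/2$. It leaves
open how large the gap $\Rej(\eps)-\eps$ really is. In particular, it
does not decide whether the gap can be as large as a constant multiple
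of $1/2-\eps$, that is, whether \eqref{eq:basic} loses a constant
factor in the correlation.

We show that it does not. Theorem~\ref{thm:limit} states that
\begin{equation}\label{eq:i1}
\lim_{\eps\to 1/2}\frac{1-2\Rej(\eps)}{1-2\eps}=1.
\end{equation}
Next, Theorem~\ref{thm:dyadic} gives the exact order of the gap when
$q=1/(1-2\eps)\geq 2$ is a power of~$2$:
\begin{equation}\label{eq:i2}
\tfrac1{28}(1-2\eps)^2\leq\Rej(\eps)-\eps\leq\tfrac32(1-2\eps)^2.
\end{equation}
Finally, Theorem~\ref{thm:cubic} improves \eqref{eq:klx} for every
$0<\eps<1/2$:
\begin{equation}\label{eq:i3}
\Rej(\eps)\geq\eps+\tfrac13\,\eps(1-2\eps)^3.
\end{equation}
Thus the exponent $12$ in \eqref{eq:klx} can be replaced by $3$, and it
cannot be replaced by anything smaller than $2$. We do not determine
the whole curve, and for general $\eps$ the order of the gap remains
open, see Section~\ref{sect:5}.

An analogous question appears in Kozlov's paper \cite{Ko}. He studied the bound
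of Meshulam and Wallach, \cite{MeW}, for the first Cheeger constant of
a simplex, in the form of a counting problem for {\it cut-minimal}
graphs. He observed that the bound is attained exactly when the cuts
defined by the vertex neighborhoods are {\it perfect}. He then found a
family, the staircase graphs, in which these cuts are perfect or nearly
so, and blew it up to reach all numbers of vertices. He also used a
parity argument to rule out equality for $8$ vertices.

For Cayley graphs of $\F_2^n$ the Meshulam--Wallach bound turns into
\eqref{eq:basic}, and $\Rej$ becomes the analog of the cofilling
profile studied in \cite{MaW}. We use Fourier analysis in this
setting. The staircase graphs themselves are not available, so other
families are needed. The first is built from a standard vectorial bent
function, see \cite{Ny}. The second uses Gauss sums, in the tradition
of the work on irreducible cyclic codes in \cite{BM}. The idea of
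passing to an extension field in order to steer the arguments of Gauss
sums is taken from Schmidt, \cite{Sch}, who used it for the covering
radius of first order Reed--Muller codes.

The paper is organized as follows. Section~\ref{sect:2} fixes the
notation and passes to graphs. Section~\ref{sect:3} constructs the two
families. In Section~\ref{sect:4} we prove
\eqref{eq:i1}--\eqref{eq:i3} and derive a consequence for the Hadamard
code. Section~\ref{sect:5} lists open questions. The Appendix contains
a rounding argument, and shows that prescribing the distance exactly
changes the gap by at most a factor of~$4$.

\section{Preparing the ground}\label{sect:2}

\subsection{The terminology of linearity testing}

Throughout, $V$ is a nonzero finite vector space over $\F_2$. We write
$\chi_s$ for its characters and $\E$ for the average over $V$. We set
$\|g\|^2:=\E g^2$ and $\hat g(s):=\E g\chi_s$. From now on Boolean
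functions take the values $\pm1$, so the linear functions are the
characters.

\begin{df}
For a function $g:V\to[-1,1]$ we set
\[M(g):=\max_s\hat g(s),\qquad M^*(g):=\max_s|\hat g(s)|,\qquad
T(g):=\sum_s\hat g(s)^3.\]
\end{df}

We have $T(g)=\E_{x,y}\,g(x)g(y)g(x+y)$. So for a Boolean function $f$
the distance from the linear functions and the rejection probability
are
\[\dist(f)=\frac{1-M(f)}2,\qquad\rej(f)=\frac{1-T(f)}2.\]

\begin{df}
Let $0<\eta\leq1$, and let $f$ be a Boolean function with
$M(f)\leq\eta$. Its {\bf deficiency} at level $\eta$ is
\begin{equation}\label{eq:def}
\deff_\eta(f):=\eta-T(f)=\sum_s\hat f(s)^2\bigl(\eta-\hat f(s)\bigr).
\end{equation}
We let $\deff(\eta)$ be the infimum of $\deff_\eta(f)$ over all such
$V$ and $f$.
\end{df}

The second equality in \eqref{eq:def} is Parseval's identity. By the
definitions,
\begin{equation}\label{eq:rejdef}
\Rej(\eps)=\eps+\tfrac12\deff(1-2\eps),\ \text{ for }0\leq\eps<1/2.
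\end{equation}
Every term of the sum in \eqref{eq:def} is nonnegative, which gives
\eqref{eq:basic}.

\subsection{Cut-minimal Cayley graphs}

Let $G$ be a graph with $N$ vertices and let $U$ be a set of vertices.
Let $E(U)$ and $NE(U)$ be the numbers of edges and of non-edges joining
$U$ to its complement. We call
\[\slk(U):=4\bigl(NE(U)-E(U)\bigr)/N^2\]
the {\it slack} of the cut. In the terminology of \cite{Ko}, the graph
is {\it cut-minimal} if no cut has negative slack, and a cut is {\it
perfect} if its slack is zero.

To a Boolean function $f$ on $V$ we associate the Cayley graph $G_f$,
in which distinct $x,y\in V$ are adjacent when $f(x+y)=-1$. Multiplying
$f$ by a character permutes its Fourier coefficients, so we can always
arrange that $M(f)=\hat f(0)$.

\begin{prop}\label{prop:graph}
The graph $G_f$ is cut-minimal if and only if $M(f)=\hat f(0)$. In that
case, for every $v\in V$, the cut defined by $U_v:=\{x\,|\,f(v+x)=-1\}$
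has slack $M(f)-T(f)$.
\end{prop}

\begin{proof}
Given $U\subseteq V$, let $\xi$ be $-1$ on $U$ and $1$ elsewhere. Then
\[\slk(U)=\E_{x,y}\,f(x+y)\bigl(1-\xi(x)\xi(y)\bigr)
=\sum_s\hat\xi(s)^2\bigl(\hat f(0)-\hat f(s)\bigr).\]
This is nonnegative if $\hat f(0)=M(f)$. For the converse take
$\xi=\chi_s$. For $U=U_v$ we have $\hat\xi(s)^2=\hat f(s)^2$, which
gives the second claim.
\end{proof}

Up to the vertex $v$ itself, $U_v$ is the neighborhood of $v$. So the
gap $\rej(f)-\dist(f)$ is half the slack of the neighborhood cuts.

These cuts are perfect only if all nonzero Fourier coefficients equal
$M(f)$. There are then $M(f)^{-2}$ of them, so $f(0)=1/M(f)$, and $f$
is linear. Hence no nontrivial Cayley graph of $V$ behaves exactly like
a staircase graph with perfect cuts. We must look for functions with
almost all of their Fourier weight on positive coefficients of almost
equal size.

\subsection{Products and blow-ups}

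For $g:V\to[-1,1]$ and $h:W\to[-1,1]$ we set
$(g\otimes h)(x,y):=g(x)h(y)$. The Fourier coefficients multiply, so
\begin{equation}\label{eq:prod}
M^*(g\otimes h)=M^*(g)M^*(h),\qquad T(g\otimes h)=T(g)T(h).
\end{equation}
The product with the constant function $1$ corresponds to blowing up
the vertices of the Cayley graph. After a large blow-up, fractional
values can be rounded at almost no cost. The following lemma is proved
in the Appendix.

\begin{lm}\label{lm:round}
For every $g:V\to[-1,1]$ and every $\delta>0$ there is a Boolean
function $f$, defined on a larger space, with
$M^*(f)\leq M^*(g)+\delta$ and $T(f)\geq T(g)-3\delta$.
\end{lm}

\section{Almost perfect Cayley graphs}\label{sect:3}

\subsection{The quadric family}

For a finite field $F$ of characteristic $2$ we write
$\psi(x):=(-1)^{\operatorname{Tr}x}$, where $\operatorname{Tr}$ is the
trace to $\F_2$. The additive characters of $F$ are the functions
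$x\mapsto\psi(xy)$, for $y\in F$.

\begin{df}
Let $q\geq2$ be a power of $2$. The Boolean function $f_q$ on $\F_q^3$
is given by
\[f_q(x,y,z):=\begin{cases}
\psi(xy/z),&\text{ if }z\neq0;\\
\psi(xy),&\text{ if }z=0.
\end{cases}\]
\end{df}

The next proposition shows that its spectrum is concentrated on the
quadric $r=st$.

\begin{prop}\label{prop:fq}
We have $M(f_q)=M^*(f_q)=1/q$, and
\begin{equation}\label{eq:fq}
\deff_{1/q}(f_q)=\frac{(q-1)(3q-2)}{q^4}<\frac3{q^2}.
\end{equation}
\end{prop}

\begin{proof}
For $c\neq0$, summing over $x$ first gives
$\sum_{x,y}\psi(cxy+sx+ty)=q\,\psi(st/c)$. Therefore
\[\hat f_q(s,t,r)=\frac1{q^2}\Bigl(\sum_{z\neq0}\psi(stz+rz)+\psi(st)\Bigr)
=\frac{q\cdot{\bf 1}_{r=st}-1+\psi(st)}{q^2}.\]
If $\psi(st)=1$, this equals $1/q$ for one value of $r$ and $0$ for the
others. If $\psi(st)=-1$, it equals $(q-2)/q^2$ for one value of $r$
and $-2/q^2$ for the others. This proves the first claim.

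Only the $q(q-1)/2$ pairs with $\psi(st)=-1$ contribute to
\eqref{eq:def}. Hence
\[\deff_{1/q}(f_q)=\frac{q(q-1)}2\left(\frac{(q-2)^2}{q^4}\cdot\frac2{q^2}
+(q-1)\cdot\frac4{q^4}\cdot\frac{q+2}{q^2}\right),\]
which simplifies to \eqref{eq:fq}.
\end{proof}

The functions $f_q$ and their products only reach levels $\eta$ which
are powers of $1/2$. The rest of this section supplies the intermediate
levels.

\subsection{The terminology of Gauss sums}

Fix a prime $p\equiv7\pmod 8$, and set $\zeta:=e^{2\pi i/p}$. Let
$\lambda$ be the Legendre symbol modulo $p$, with $\lambda(0)=0$. We
have $\lambda(2)=1$ and $\lambda(-1)=-1$. The indices $a,b,c$ will run
over the nonzero residues modulo $p$. The evaluation of the quadratic
Gauss sum says that
\begin{equation}\label{eq:quad}
\sum_a\lambda(a)\zeta^{a\ell}=i\sqrt p\,\lambda(\ell),\
\text{ for all }\ell\in\Z.
\end{equation}

Let $r$ be the order of $2$ modulo $p$. Let $\mathfrak P$ be a prime
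ideal of $\Z[\zeta]$ above $2$, and let $v$ be its valuation, so that
$v(2)=1$. The residue field $F_0$ has $2^r$ elements. Let $\omega$ be
the character of $F_0^*$ of order $p$ determined by
$\omega(x)\equiv x^{(2^r-1)/p}\pmod{\mathfrak P}$. We set
\[G_a:=-\sum_{x\in F_0^*}\omega^{-a}(x)\psi(x)\in\Z[\zeta].\]
Since $\psi$ takes the values $\pm1$, the automorphism
$\zeta\mapsto\zeta^b$ maps $G_a$ to $G_{ab}$. We use three classical
facts, see \cite[Chapters 8, 11, 14]{IR} and \cite[Chapter 6]{Wa}.
\begin{enumerate}
\item[(G1)] We have $|G_a|^2=2^r$.
\item[(G2)] (Stickelberger) We have
$v(G_a)=\sum_{j=0}^{r-1}\{2^ja/p\}$, where $\{\cdot\}$ denotes the
fractional part.
\item[(G3)] (Hasse--Davenport) Let $F$ be an extension of $F_0$ of
degree $d$, and let $\omega_F$ be the composition of the norm map with
$\omega$. Then $-\sum_{x\in F^*}\omega_F^{-a}(x)\psi(x)=G_a^d$.
\end{enumerate}

\subsection{Steering the arguments}

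Set $\gamma_a:=G_a^2/2^r$. By (G1) these numbers lie on the unit
circle.

\begin{lm}\label{lm:steer}
There is a sequence of integers $k\to\infty$ along which
$\gamma_a^k\to i\lambda(a)$ simultaneously for all $a$.
\end{lm}

\begin{proof}
The limit points of the powers of $(\gamma_a)_a$ form the closed
subgroup of the torus generated by this point. By Kronecker's theorem,
this subgroup consists of all $(z_a)_a$ which satisfy every relation
$\prod_az_a^{n_a}=1$, $n_a\in\Z$, satisfied by $(\gamma_a)_a$. We have
$i\lambda(a)=i^{\lambda(a)}$. So it is enough to show that
$\prod_a\gamma_a^{n_a}=1$ implies $\sum_an_a\lambda(a)=0$.

Apply the automorphism $\zeta\mapsto\zeta^b$ to such a relation and
take valuations. This gives $\sum_an_av(\gamma_{ab})=0$ for every $b$.
Multiplying by $\lambda(b)$ and summing over $b$, we get
\begin{equation}\label{eq:rel}
\Bigl(\sum_an_a\lambda(a)\Bigr)\Bigl(\sum_c\lambda(c)v(\gamma_c)\Bigr)=0.
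\end{equation}
Now $v(\gamma_c)=2v(G_c)-r$. Using (G2), $\lambda(2)=1$ and
$\sum_c\lambda(c)=0$, we find
\[\sum_c\lambda(c)v(\gamma_c)=\frac{2r}p\sum_{c=1}^{p-1}\lambda(c)\,c.\]
The last sum has the parity of $p(p-1)/2$, which is odd. So the second
factor in \eqref{eq:rel} is nonzero, and the first one vanishes.
\end{proof}

\subsection{The Legendre family}

\begin{df}
For $k\geq1$, let $F$ be the extension of $F_0$ of degree $2k$. Set
$Q:=2^{rk}$, so that $|F|=Q^2$. For $x\in F^*$ write
$\omega_F(x)=\zeta^{\ell(x)}$, with $\ell(x)\in\Z/p\Z$. The function
$g_{p,k}:F\to\{-1,0,1\}$ is given by $g_{p,k}(0):=0$, and
$g_{p,k}(x):=\lambda(\ell(x))$ for $x\neq0$.
\end{df}

\begin{prop}\label{prop:gp}
For every prime $p\equiv7\pmod8$ there is a $k$ such that
\[M^*(g_{p,k})\leq\frac{\sqrt p}Q,\qquad
T(g_{p,k})\geq\Bigl(1-\frac3p\Bigr)\frac{\sqrt p}Q.\]
\end{prop}

\begin{proof}
Write $g:=g_{p,k}$. The norm map is onto, so $\ell$ takes each of its
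$p$ values exactly $(Q^2-1)/p$ times. In particular $\hat g(0)=0$. By
\eqref{eq:quad}, on $F^*$ we have
\[g=\frac1{i\sqrt p}\sum_a\lambda(a)\,\omega_F^a.\]
For $y\neq0$, substituting $x/y$ for $x$ and using (G3) gives
\[\sum_{x\in F^*}\omega_F^a(x)\psi(xy)
=-\omega_F^{-a}(y)\,G_{-a}^{2k}
=-Q\,\zeta^{-a\ell(y)}\gamma_{-a}^k.\]
Therefore
\begin{equation}\label{eq:ghat}
Q\sqrt p\,\hat g(y)=\sum_ai\lambda(a)\gamma_{-a}^k\,\zeta^{-a\ell(y)}.
\end{equation}

Let $k\to\infty$ along the sequence of Lemma~\ref{lm:steer}. Then
$i\lambda(a)\gamma_{-a}^k\to-\lambda(a)\lambda(-a)=1$. So the right
hand side of \eqref{eq:ghat} tends to $p-1$ when $\ell(y)=0$, and to
$-1$ for each of the other values of $\ell(y)$. It follows that
\[Q\,M^*(g)\to\frac{p-1}{\sqrt p}<\sqrt p,\]
and that
\[Q\,T(g)\to\frac{(p-1)^3-(p-1)}{p^{5/2}}
=\frac{(p-1)(p-2)}{p^{3/2}}>\Bigl(1-\frac3p\Bigr)\sqrt p.\]
Both inequalities are strict, so every large $k$ in the sequence will
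do.
\end{proof}

For each $p$ we fix such a $k$. We denote the resulting function by
$g_p$, and the corresponding power of $2$ by $Q_p$.

\section{Applications to the soundness function}\label{sect:4}

\subsection{The asymptotics at distance one half}

\begin{theorem}\label{thm:limit}
We have $\deff(\eta)/\eta\to0$ as $\eta\to0$. Equivalently,
\[\lim_{\eps\to1/2}\frac{1-2\Rej(\eps)}{1-2\eps}=1.\]
\end{theorem}

\begin{proof}
The two statements are equivalent by \eqref{eq:rejdef}. Fix
$0<\delta<1/2$. By the prime number theorem for arithmetic
progressions, there is an $x_0\geq3/\delta$ such that for every
$x\geq x_0$ the interval $[x,(1+\delta)x]$ contains a prime
$p\equiv7\pmod8$.

Given $0<\eta\leq 1$, choose a power of two $R$ such that
\[x:=\frac{(\eta R)^2}{1+2\delta}\in[x_0,4x_0),\]
and choose a prime $p\equiv7\pmod8$ in $[x,(1+\delta)x]$. Then
\[(1-\delta)\eta\leq\frac{\eta}{\sqrt{1+2\delta}}\leq\frac{\sqrt p}R<\eta.\]
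Since $p\leq8x_0$, only finitely many primes occur. On the other hand,
$R\to\infty$ as $\eta\to0$. So for all small $\eta$ the number
$q:=R/Q_p$ is a power of two with $q\geq3/\delta$.

Set $g:=g_p\otimes f_q$. Proposition~\ref{prop:fq} gives
$T(f_q)\geq(1-3/q)/q$. Combining this with Proposition~\ref{prop:gp}
and \eqref{eq:prod}, we get
\[M^*(g)\leq\frac{\sqrt p}R<\eta,\qquad
T(g)\geq(1-\delta)^2\frac{\sqrt p}R\geq(1-3\delta)\eta.\]
Lemma~\ref{lm:round}, applied with a small enough error, yields a
Boolean function $f$ with $M(f)\leq\eta$ and
$T(f)\geq(1-4\delta)\eta$. Hence $0\leq\deff(\eta)\leq4\delta\eta$ for
all small $\eta$.
\end{proof}

As a by-product, Parseval's bound on the list size of the Hadamard code
is asymptotically sharp at every radius close to $1/2$. Let $L(\eta)$
be the largest number of characters $\chi_s$ with $\hat f(s)\geq\eta$,
over all Boolean functions $f$.

\begin{crl}
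We have $\eta^2L(\eta)\to1$ as $\eta\to0$.
\end{crl}

\begin{proof}
Parseval's identity gives $\eta^2L(\eta)\leq1$. Fix $\delta>0$ and set
$\eta':=(1+\delta)\eta$. For small $\eta$, Theorem~\ref{thm:limit}
provides an $f$ with $M(f)\leq\eta'$ and
$\deff_{\eta'}(f)\leq\delta^2\eta$. By \eqref{eq:def}, the squares of
the coefficients which are smaller than $\eta$ add up to at most
$\delta$. So at least $(1-\delta)/\eta'^2$ coefficients are not smaller
than~$\eta$.
\end{proof}

\subsection{The order of the gap when $1/(1-2\eps)$ is a power of $2$}

The quadric family turns out to be optimal up to a constant factor. The
reason is a parity obstruction. A related congruence underlies Nyberg's
bound for vectorial bent functions, \cite{Ny}. We need a version which
tolerates errors.

\begin{prop}\label{prop:parity}
Let $A$ be an even positive integer, and let $q$ be the largest power
of $2$ dividing $A$. Then $\deff(1/A)\geq q/(14A^3)$.
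\end{prop}

\begin{proof}
Let $f$ be Boolean with $M(f)\leq1/A$. Set $\phi:=A\hat f$, so that
$\phi\leq1$ and $\sum_s\phi(s)^2=A^2$. Set
\[K:=A^3\deff_{1/A}(f)=\sum_s\phi(s)^2\bigl(1-\phi(s)\bigr).\]
We must show that $K\geq q/14$.

We first round the spectrum. Put
\[S:=\{s\,|\,\phi(s)>1/2\},\qquad u:=\sum_{s\in S}\chi_s,\qquad
\nu:=u-Af.\]
For $1/2<t\leq1$ we have $(1-t)^2\leq2t^2(1-t)$ and
$1-t^2\leq6t^2(1-t)$. For $t\leq1/2$ we have $t^2\leq2t^2(1-t)$.
Therefore
\begin{equation}\label{eq:nu}
\|\nu\|^2=\sum_{s\in S}(1-\phi(s))^2+\sum_{s\notin S}\phi(s)^2\leq2K,
\end{equation}
and
\begin{equation}\label{eq:size}
\bigl||S|-A^2\bigr|=\Bigl|\sum_{s\in S}(1-\phi(s)^2)
-\sum_{s\notin S}\phi(s)^2\Bigr|\leq6K.
\end{equation}

Write $2q=2^d$. Choose $x_1,\dots,x_d\in V$ and $w\in\F_2^d$ uniformly
and independently. For $a\in\F_2^d$ set $x_a:=\sum_ja_jx_j$, and define
\[Z:=\sum_{a\neq0}(-1)^{w\cdot a}\,\nu(x_a).\]
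For $a\neq0$ the point $x_a$ is uniformly distributed in $V$. Averaging
over $w$ first, and using \eqref{eq:nu}, we get
\begin{equation}\label{eq:z2}
\E Z^2=(2q-1)\|\nu\|^2\leq4qK.
\end{equation}

We now compute $Z$ modulo $2q$. For every $s$, the function
$a\mapsto(-1)^{w\cdot a}\chi_s(x_a)$ is a character of $\F_2^d$, so its
sum is $0$ or $2q$. Since $u(0)=|S|$, it follows that
\[\sum_{a\neq0}(-1)^{w\cdot a}u(x_a)\equiv-|S|\pmod{2q}.\]
The sum $\sum_{a\neq0}(-1)^{w\cdot a}f(x_a)$ has an odd number of terms
equal to $\pm1$. So $A$ times this sum is congruent to $q$ modulo $2q$.
Finally, $2q$ divides $A^2$. Altogether
\[Z\equiv q-\bigl(|S|-A^2\bigr)\pmod{2q}.\]
By \eqref{eq:size}, we therefore always have $|Z|\geq q-6K$.

If $K<q/14$, this gives $\E Z^2\geq\frac{16}{49}q^2$, while
\eqref{eq:z2} gives $\E Z^2\leq\frac{14}{49}q^2$. This is a
contradiction.
\end{proof}

\begin{theorem}\label{thm:dyadic}
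Let $q\geq2$ be a power of $2$, and let $\eps=\frac12-\frac1{2q}$. Then
\[\frac1{28q^2}\leq\Rej(\eps)-\eps\leq\frac3{2q^2}.\]
\end{theorem}

\begin{proof}
Combine \eqref{eq:rejdef} with Proposition~\ref{prop:parity} for $A=q$,
and with Proposition~\ref{prop:fq}.
\end{proof}

\subsection{A lower bound for all distances}

When no congruence is available, we use the fact that a sum of many
characters with positive coefficients cannot have an almost constant
square. Positivity of moments also plays a role in \cite{KLX}.

\begin{theorem}\label{thm:cubic}
For all $0<\eta<1$ we have $\deff(\eta)\geq\frac13\eta^3(1-\eta)$.
Equivalently, for all $0<\eps<1/2$ we have
\[\Rej(\eps)\geq\eps+\tfrac13\,\eps(1-2\eps)^3.\]
\end{theorem}

\begin{proof}
Let $f$ be Boolean with $M(f)\leq\eta$, and set $D:=\deff_\eta(f)$. Put
\[\theta(s):=\max\{\hat f(s),0\},\qquad P:=\sum_s\theta(s)^2\chi_s,\qquad
m:=\|P\|^2=\sum_s\theta(s)^4.\]
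Parseval's identity gives $|P|\leq1$. Checking the two signs of
$\hat f(s)$ separately, we see that
\[\bigl(\theta(s)^2-\eta\hat f(s)\bigr)^2\leq
\eta\,\hat f(s)^2\bigl(\eta-\hat f(s)\bigr).\]
Hence $\|P-\eta f\|^2\leq\eta D$. Since
$P^2-\eta^2=(P-\eta f)(P+\eta f)$, we obtain
\begin{equation}\label{eq:up}
\|P^2-\eta^2\|^2\leq(1+\eta)^2\eta D.
\end{equation}

On the other hand, for $s\neq0$ the Fourier coefficient of $P^2-\eta^2$
at $s$ is $2\sum\theta(t)^2\theta(t')^2$, where the sum is over the
unordered pairs with $t+t'=s$. All terms are nonnegative, so the square
of this sum is at least the sum of the squares of its terms. Adding
over $s\neq0$, and using $\theta\leq\eta$, we get
\begin{equation}\label{eq:low}
\|P^2-\eta^2\|^2\geq2\Bigl(m^2-\sum_t\theta(t)^8\Bigr)\geq2m(m-\eta^4).
\end{equation}
Furthermore, $0\leq\|P-\eta f\|^2=m-2\eta\sum_s\theta(s)^3+\eta^2$, and
$\sum_s\theta(s)^3\geq T(f)=\eta-D$. So $m\geq\eta^2-2\eta D$.

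Assume now that $D\leq\frac13\eta^3(1-\eta)$. Since
$\eta^2(1-\eta)\leq4/27$, we have $m\geq\frac9{10}\eta^2$. We also have
\[m-\eta^4\geq\eta^2(1-\eta)\Bigl(1+\eta-\frac23\eta^2\Bigr)
\geq\frac13\eta^2(1-\eta)(1+\eta)^2,\]
where the last step is equivalent to $(1-\eta)(2+3\eta)\geq0$. Then
\eqref{eq:up} and \eqref{eq:low} give $D\geq\frac35\eta^3(1-\eta)$,
contradicting the assumption.
\end{proof}

\section{Conjectures and open problems}\label{sect:5}

Our general lower bound is cubic in $1-2\eps$. The bound is quadratic
at every point where we know the order of the gap, and we expect that
no distance does better than the powers of $2$.

\begin{conj}\label{conj:A}
There is a $c>0$ such that $\Rej(\eps)\geq\eps+c(1-2\eps)^2$ for all
$1/4\leq\eps\leq1/2$.
\end{conj}

By Theorem~\ref{thm:dyadic}, the exponent in Conjecture~\ref{conj:A}
would be optimal. In the other direction, our proof of
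Theorem~\ref{thm:limit} gives no rate of convergence, because it rests
on Kronecker's theorem.

\begin{op}
Is there a $\kappa>1$ such that
$\Rej(\eps)-\eps=O\bigl((1-2\eps)^\kappa\bigr)$ as $\eps\to1/2$?
\end{op}

\begin{op}
Does $q^2\deff(1/q)$ converge as $q$ runs through the powers of $2$? We
have shown that it stays between $1/14$ and $3$.
\end{op}

\section{Appendix}\label{sect:6}

\subsection{Rounding after a blow-up}

\begin{proof}[Proof of Lemma~\ref{lm:round}]
Let $W:=V\times\F_2^k$ and $N:=|W|$. Define $h:W\to[-1,1]$ by
$h(x,w):=g(x)$. Then $M^*(h)=M^*(g)$ and $T(h)=T(g)$.

Choose the values $f(z)\in\{-1,1\}$ independently, with expectations
$h(z)$. By Hoeffding's inequality, for each $s$ the event
$|\hat f(s)-\hat h(s)|>\delta$ has probability at most
$2e^{-N\delta^2/2}$. For large $k$ we have $2Ne^{-N\delta^2/2}<1$, so
some $f$ avoids all these events. This $f$ satisfies
$M^*(f)\leq M^*(g)+\delta$.

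Finally, $|a^3-b^3|\leq\frac32|a-b|(a^2+b^2)$ for all real $a$ and $b$.
Together with Parseval's identity this gives
$|T(f)-T(h)|\leq3\delta$.
\end{proof}

\subsection{Functions at a prescribed distance}

The soundness function is sometimes defined using the condition
$\dist(f)=\eps$, for dyadic rational $\eps$. Denote that version by
$\Rej^=(\eps)$.

\begin{prop}
For every dyadic rational $0<\eps<1/2$ we have
\[\Rej(\eps)-\eps\leq\Rej^=(\eps)-\eps\leq4\bigl(\Rej(\eps)-\eps\bigr).\]
\end{prop}

\begin{proof}
The first inequality is clear. For the second, let $f$ be a Boolean
function on $V$ with $\dist(f)\geq\eps$. After a blow-up we may assume
that $\eps|V|$ is an integer. Let $\chi$ be a character closest to $f$.
Change $f$ at $(\dist(f)-\eps)|V|$ of the points where it differs from
$\chi$, and call the result $f'$. Then $f'$ is at distance $\eps$ from
$\chi$, and at distance at least $\eps$ from every other character.

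Each of the three queries of the test is uniformly distributed, and
$\dist(f)\leq\rej(f)$. Hence
\[\rej(f')-\eps\leq\rej(f)-\eps+3\bigl(\dist(f)-\eps\bigr)
\leq4\bigl(\rej(f)-\eps\bigr).\qedhere\]
\end{proof}

It follows that \eqref{eq:i1} and \eqref{eq:i3} hold for $\Rej^=$ as
well. So does \eqref{eq:i2}, with the same constants, since $f_q$ is at
distance exactly $\frac12-\frac1{2q}$.

\end{document}
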